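\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pd}{\partial}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ap}{\mathsf{p}}
\newcommand{\aq}{\mathsf{q}}
\newcommand{\am}{\mathsf{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\step}[2]{\smallskip\noindent\underline{Step #1.} \underline{(#2)}\ }
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Energy barriers for the nucleation of austenite]{Energy barriers for the nucleation of austenite in a single variant of martensite}
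\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the scaling of the least energy of an austenite nucleus of volume $V$ inside a single variant of martensite, for the geometrically linear cubic-to-tetragonal transformation with interfacial energy. The other two variants may be present in any amount. For large $V$ the energy in the bulk scales as $V^{11/12}$, whereas the known law for martensite in austenite is $V^{9/11}$. The exponent is attained by an array of austenite lenses carried by a twinned plate. The boundary lowers the energy: it is at most of order $V^{9/10}$ at a face parallel to a twin plane, and of order $V^{7/9}$ at suitably oriented corners.
\end{abstract}

\maketitle

\section{Introduction}

A shape-memory alloy has a high-temperature phase, the \emph{austenite}, and a low-temperature phase, the \emph{martensite}, which comes in several variants. A transformation between them starts from a small nucleus, and the least energy of a nucleus of given volume measures the barrier that has to be crossed. For the transformation on cooling, this energy is known in several models. The transformation on heating behaves differently. A crystal that has been compressed into one variant stays martensitic well above its usual transformation temperature, an effect called \emph{mechanical stabilisation}. In the experiment reported by Ball, Koumatos and Seiner \cite{BKS}, austenite always appeared at a corner of such a crystal, wherever the heat was applied.

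Ball and Koumatos \cite{BK} explained this observation in a model that admits only stress-free states and has no interfacial energy. Such a model decides whether nucleation is possible at a given place, but it assigns no size to the barrier. In this paper we compute the barrier when the elastic moduli and the interfacial energy are finite. We work with the geometrically linear cubic-to-tetragonal transformation, the model in which the barrier on cooling was found in \cite{KKO}. We obtain matching upper and lower bounds in the bulk, and we show that certain faces and corners are strictly cheaper. We know of no earlier scaling law for this direction of the transformation.

\subsection{Variational theory of the two transformations}
In the geometrically linear theory \cite{Bha}, the stress-free strains of the austenite and of the three variants are
\begin{equation}\label{wells}
e^{(0)}=0,\qquad e^{(i)}=\mathrm{Id}-3\,e_i\otimes e_i\quad(i=1,2,3).
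\end{equation}
Any two variants are compatible across two \emph{twin planes}. Austenite is compatible with no single variant. It is compatible, across \emph{habit planes}, with mixtures of two variants in the proportion $1:2$. The energy is the sum of an elastic term and of $\eps$ times the area of the interfaces. Three groups of results are close to ours; we quote them for $\eps=1$ and large volumes.

\smallskip
\noindent\emph{Martensite in austenite:} Kn\"upfer, Kohn and Otto \cite{KKO} proved the law $V^{9/11}$ in $\R^3$. Bella and Goldman \cite{BG} proved the law $V^{7/9}$ at a corner that is cut off by a habit plane. Their lower bound rests on the rigidity theorem of Capella and Otto \cite{CO} and treats the two phases symmetrically. It therefore gives the lower bound $V^{7/9}$ for our problem too.

\smallskip
\noindent\emph{Two wells in a half-space:} Tribuzio and Zemas \cite{TZ} considered two rank-one connected wells without gauge invariance in a half-space of $\R^d$. The energy scales as $V^{\frac{2d-2}{2d-1}}$, as it does in the bulk \cite{KK}, unless the boundary is parallel to the compatible interface. In that case it drops to $V^{\frac{3d-3}{3d-1}}$. Their local lower bound adapts that of \cite{KK} by using \emph{tilted cages}, whose sides follow a direction in which the second well is invisible.

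\smallskip
\noindent\emph{Austenite in martensite:} For the stress-free model, which is geometrically nonlinear, it is shown in \cite{BKS,BK} that a single variant minimises the energy among variations localised in the interior, or at faces and edges of a suitably cut specimen. At some corners it does not.

\smallskip
\noindent\emph{Description of the main result:} Let the parent phase be one variant and prescribe only the volume $V$ of the austenite. Theorem \ref{main} states that, for $V\ge\eps^3$, the least energy in $\R^3$ satisfies
\[
E_\eps(V)\sim\eps^{1/4}V^{11/12}.
\]
A cheap nucleus has to create the twins that it needs around itself, and these occupy a volume much larger than $V$. This is also the difficulty in the lower bound. The constraint does not limit the amount of the other two variants, and large plates of these variants are cheap.

Our starting point is the idea behind the tilted cages. The direction $e_3$ lies in both twin planes of the variants $1$ and $2$, so along it any such twinning is invisible. This controls the remaining phases on segments parallel to $e_3$ (Lemma \ref{cage}). We add two ingredients. A reflection in the range of the phase function removes the contribution of coarse twins (Lemma \ref{fold}). An iteration over scales shows that thick layers of two different phases can cross only at a large elastic cost (Proposition \ref{large}). At a face parallel to a twin plane, the mechanism found in \cite{TZ} acts on the twinned plate and lowers the exponent.

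\subsection{Relations to the literature}
Nucleation barriers are also known when only two variants take part \cite{KO}, for a geometrically nonlinear two-well energy in the plane \cite{AKKR}, and for laminates of higher order without gauge invariance \cite{RT}. In these works the constraint fixes the total volume of all phases other than the parent. Scaling laws in prescribed domains are proved in \cite{CDMZ,CM}, and stress-free nuclei for special lattice parameters are discussed in \cite{TD}. The splitting of the phase functions into waves along the twin planes goes back to \cite{DM,CO,KKO}. Our constructions use the branching of twins introduced by Kohn and M\"uller \cite{KM}.

\smallskip
\textit{Plan of the paper}. Section \ref{sec2} contains the model and the main result. Section \ref{sec3} proves the local estimates. Section \ref{sec4} treats the bulk and Section \ref{sec5} the boundary. The branching construction is carried out in Appendix \ref{app}.

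\subsection{Notation and preliminaries}
We write $X\lesssim Y$ if $X\le CY$ with a universal constant $C$, and $X\sim Y$ if also $Y\lesssim X$. Subscripts indicate any further dependence of $C$. We set $e(u)=\frac12(\nabla u+\nabla u^t)$ and $B_r=B_r(0)$. For $BV$ functions we follow \cite{AFP}.

Let $\kappa(x)=c(1+|x|^2)^{-2}$ have integral one on $\R^3$, and let $\kappa_r=r^{-3}\kappa(\cdot/r)$. For a function or measure $h$ we put $h_r:=h*\kappa_r$. The following facts are elementary. For $h\ge0$, $0<r\le R$ and any fixed $N$,
\begin{gather}
h_r(y)\sim_N h_r(x)\ \text{ if }|x-y|\le Nr,\qquad \fint_{B_{Nr}(x)}h\lesssim_N h_r(x),\label{K1}\\
h_r\le (R/r)^3h_R,\qquad (h_r)_R\lesssim h_R,\label{K2}\\
r|\nabla\kappa_r|\lesssim\kappa_r,\qquad r\kappa_r+|\cdot|^{-2}*\kappa_r\lesssim|\cdot|^{-2}.\label{K3}
\end{gather}

\section{Setting and statement of the main result}\label{sec2}

Let $\Omega\subset\R^3$ be a nonempty open convex cone, possibly a half-space or $\R^3$. The parent phase is the variant $1$. The other phases are described by $\chi_0,\chi_2,\chi_3\in BV(\Omega;\{0,1\})$, and $\chi_1:=1-\chi_0-\chi_2-\chi_3$ is required to be nonnegative. The displacement $u\in H^1(\Omega;\R^3)$ is measured from the homogeneous parent phase. We consider
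\[
\E_\eps(u,\chi):=\int_\Omega\Big|e(u)-\sum_{i=0}^3\chi_i\big(e^{(i)}-e^{(1)}\big)\Big|^2\dd x+\eps\sum_{i=0}^3|D\chi_i|(\Omega)
\]
and
\[
E_\eps(V):=\inf\Big\{\E_\eps(u,\chi):\int_\Omega\chi_0\dd x=V\Big\}.
\]
We fix the twin normal $\nu:=(e_1+e_2)/\sqrt2$ and the habit normal $n:=(e_1+e_3)/\sqrt2$.

\begin{theorem}[\bf Scaling of the barrier for austenite]\label{main}
If $0<V\le\eps^3$, then $E_\eps(V)\sim_\Omega\eps V^{2/3}$. If $V\ge\eps^3$, the following hold.
\begin{itemize}
\item[(i)] For $\Omega=\R^3$ we have $E_\eps(V)\sim\eps^{1/4}V^{11/12}$.
\item[(ii)] For $\Omega=\{x\cdot\nu>0\}$ we have $E_\eps(V)\lesssim\eps^{3/10}V^{9/10}$.
\item[(iii)] If $x\cdot\nu>0$ and $x\cdot n>0$ for all $x\in\overline\Omega\setminus\{0\}$, then $E_\eps(V)\sim_\Omega\eps^{2/3}V^{7/9}$.
\end{itemize}
\end{theorem}

By cubic symmetry, (ii) holds for each of the four twin planes of the parent variant. We do not prove a matching lower bound in (ii). The upper bound is enough to show, together with (i), that these faces are preferred to the bulk.

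Suppose that heating lowers the energy of the austenite by $\delta\in(0,1)$ per unit volume. The barrier $\sup_V(E_\eps(V)-\delta V)$ is then of order $\eps^3\delta^{-11}$ in the bulk, at most of order $\eps^3\delta^{-9}$ in case (ii), and of order $\eps^3\delta^{-7/2}$ in case (iii). On cooling, \cite{KKO} gives $\eps^3\delta^{-9/2}$ in the bulk. Thus a single variant is much more stable in its interior than austenite is. Still, for every $\delta>0$ a compactly supported perturbation lowers its energy, so the interior minimality of stress-free models does not persist here. The theorem is consistent with the observations in \cite{BKS}, but those concern a cubic-to-orthorhombic alloy, which we do not treat.

Rescaling gives $E_\eps(V)=\eps^3E_1(\eps^{-3}V)$, so we take $\eps=1$. We set
\[
p:=\chi_2+\tfrac13\chi_0,\qquad q:=\chi_3+\tfrac13\chi_0 .
\]
By \eqref{wells}, $\sum_i\chi_i(e^{(i)}-e^{(1)})=-3\diag(-p-q,p,q)$. Moreover
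\begin{equation}\label{values}
(p,q)\in\big\{(0,0),(1,0),(0,1),(\tfrac13,\tfrac13)\big\},\qquad \chi_0=9pq=9(1-p-q)q .
\end{equation}
After replacing $u$ by $-u/3$, the energy is comparable to
\begin{equation}\label{energy}
\begin{gathered}
\E(u,p,q):=\int_\Omega|\sigma|^2\dd x+|Dp|(\Omega)+|Dq|(\Omega),\\
\text{where}\quad\sigma:=e(u)-\diag(-p-q,p,q).
\end{gathered}
\end{equation}
We call $(u,p,q)$ \emph{admissible} if $u\in H^1$, $p,q\in BV$ and \eqref{values} holds. Let $E(V)$ be the infimum of $\E$ among admissible configurations with $\int_\Omega\chi_0=V$. Theorem \ref{main} is equivalent to the following statement.

\begin{theorem}[\bf Rescaled version of Theorem \ref{main}]\label{resc}
For $V\le1$ we have $E(V)\sim_\Omega V^{2/3}$. For $V\ge1$, in the three cases of Theorem \ref{main},
\[
\mathrm{(i)}\ \ E(V)\sim V^{11/12},\qquad\mathrm{(ii)}\ \ E(V)\lesssim V^{9/10},\qquad\mathrm{(iii)}\ \ E(V)\sim_\Omega V^{7/9}.
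\]
\end{theorem}

\section{Local lower bounds for the energy}\label{sec3}

In this section $\Omega=\R^3$. We need a class larger than the admissible one. A \emph{triple} $(u,p,q)$ consists of $u\in H^1(\R^3;\R^3)$ and nonnegative $p,q\in L^1\cap L^\infty$. We define $\sigma$ by \eqref{energy} and put
\[
s:=p+q,\qquad G_r:=\big((|\sigma|^2)_r\big)^{1/2}.
\]
The class of triples is invariant under translations, dilations, convolution with $\kappa_r$, and the exchange of the indices $2$ and $3$, which swaps $p$ and $q$.

Write $\mathcal D^k\sigma$ for any universal linear combination of $k$-th derivatives of the entries of $\sigma$. The off-diagonal entries of $e(u)$ are entries of $\sigma$. Hence, by the Saint-Venant compatibility conditions, each of
\[
\pd_{33}p+\pd_{22}q,\qquad \pd_{11}q-\pd_{33}(p+q),\qquad\pd_{13}p,\qquad\pd_{23}(p+q)
\]
has the form $\mathcal D^2\sigma$. We add the first two. We also add $\pd_3$ of the first, $\pd_1$ of the third and $\pd_2$ of the fourth. This gives
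\begin{equation}\label{wave}
(\pd_{11}+\pd_{22}-\pd_{33})q=\mathcal D^2\sigma,\qquad \pd_3(\Delta p+2\pd_{22}q)=\mathcal D^3\sigma .
\end{equation}

Let $\Gamma$ be the product of $-1/(4\pi|x|)$ with a smooth cut-off that is supported in $B_1$ and equals one near the origin. Then $\Delta\Gamma=\delta_0-\varphi$ with $\varphi\in C_c^\infty(B_1)$. We have $\Gamma\in L^2$ and $\nabla\Gamma\in L^1$. Convolution with $\Gamma$ maps $L^2$ into $H^2$, and convolution with $\nabla^2\Gamma$ maps $L^\infty$ into $BMO$, see \cite[Chapter IV]{Stein}. We set
\begin{gather*}
\bar p:=\varphi*p,\qquad\bar q:=\varphi*q,\qquad Z:=\Gamma*q,\\
a:=2\pd_{11}Z,\qquad b:=2\pd_{22}Z,\qquad w:=2\pd_3Z,\qquad f:=p+b .
\end{gather*}
Roughly, $f$ is the part of $p$ that comes from twinning between the variants $1$ and $2$. We also use the numbers
\[
\theta:=\int_{B_{10}}q,\qquad Q:=\|q\|_{L^2(B_{10})},\qquad G:=G_1(0),\qquad\beta:=\sup_{B_3}|\pd_3\bar p| .
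\]
The letter $g$ denotes an \emph{error term}, that is, a scalar or vector function with $\|g\|_{L^2(B_N)}\lesssim_NG$ for every $N$. It may change at each occurrence. For instance, $\Gamma*\mathcal D^2\sigma$ is an error term, and so is the convolution of an error term with a fixed finite measure of compact support.

The first lemma is our version of the cage estimate. Note that $p$ does not appear in \eqref{line}.

\begin{lemma}\label{cage}
Every triple satisfies
\begin{gather}
q=\bar q+\pd_3w+g,\qquad\pd_3w=a+b+g,\qquad\pd_3f=\pd_3\bar p+\Div g,\label{split}\\
\int_{-2}^2q(x+te_3)\dd t+|w(x)|\lesssim\int_{B_6(x)}q+|g(x)|\quad\text{for a.e. }x,\label{line}\\
\|\bar q\|_{L^\infty(B_3)}+\|w\|_{L^1(B_3)}\lesssim\theta,\quad\|Z\|_{H^2(B_3)}\lesssim Q,\quad\|\nabla Z\|_{L^2(B_2)}\lesssim\theta+G,\label{norms}\\
\beta\lesssim\min\{p_1(0),\,q_1(0)+G\}.\label{beta}
\end{gather}
In particular $|w|\lesssim\theta+|g|$ in $B_3$.
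\end{lemma}

\begin{proof}
Convolve \eqref{wave} with $\Gamma$ and use $\Delta Z=q-\bar q$ and $\Gamma*\Delta p=p-\bar p$. This gives \eqref{split}.

The first identity in \eqref{split} reads $q=\bar q+2\pd_{33}\Gamma*q+g$. Inserting it into itself, we get
\[
q=(\varphi+2\pd_{33}\Gamma*\varphi)*q+4\pd_3^4(\Gamma*\Gamma*q)+g .
\]
Both $\varphi+2\pd_{33}\Gamma*\varphi$ and $\Gamma*\Gamma$ are bounded and supported in $B_2$. Take $0\le\eta\in C_c^\infty((-3,3))$ with $\eta=1$ on $[-2,2]$. We evaluate the identity at $x+te_3$, integrate against $\eta(t)$, and move $\pd_3^4$ onto $\eta$. Since $q\ge0$,
\begin{equation}\label{line0}
\int_{-2}^2q(x+te_3)\dd t\lesssim\int_{B_5(x)}q+|g(x)| .
\end{equation}
Now let $\eta\in C_c^\infty((-1,1))$ have integral one. Then
\[
|w(x)|\lesssim\Big|\int w(x+te_3)\eta(t)\dd t\Big|+\int_{-1}^1|\pd_3w|(x+te_3)\dd t .
\]
The first term equals $2|\Gamma*\int q(\cdot+te_3)\eta'(t)\dd t|(x)$. In the second, $|\pd_3w|\le q+|\bar q|+|g|$. Both are controlled by \eqref{line0}, and \eqref{line} follows.

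The first two bounds in \eqref{norms} follow from the properties of $\Gamma$, as does $\|Z\|_{L^2(B_3)}\lesssim\theta$. Since $\Delta Z=\pd_3w+g$ and $\|w\|_{L^2(B_3)}\lesssim\theta+G$, Caccioppoli's inequality gives the third.

The bound $\beta\lesssim p_1(0)$ is clear. By the second identity in \eqref{wave} and the Fourier transform, $\pd_3\bar p$ is a sum of convolutions of $q$ and $\sigma$ with third derivatives of the Newtonian potential of $\varphi$. These kernels are bounded by $C\kappa$. Hence $|\pd_3\bar p|\lesssim(q+|\sigma|)_1$, and \eqref{beta} follows from \eqref{K1} and Jensen's inequality.
\end{proof}

By \eqref{values}, austenite is detected both by $pq$ and by $(1-p-q)q$. The first product is convenient where the variant $1$ dominates, and the second where the variant $2$ does. The next lemma allows us to switch between them, which amounts to reflecting $f$ into $1-f$. We fix $\phi\in C_c^\infty(B_2;[0,1])$ with $\phi=1$ on $B_1$. In the rest of this section, $\|\cdot\|_k$ is the norm of $L^k(B_2)$.

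\begin{lemma}\label{fold}
Let $(u,p,q)$ be a triple, let $\Theta:\R^3\to[0,1]$ be Lipschitz, and set $\psi:=(1-\Theta)p+\Theta(1-p-q)$. Then
\begin{equation}\label{foldest}
\int\phi\,\psi q\lesssim\theta\big(\|\psi\|_1+\theta+\beta+Q\|\Theta\|_2\big)+G\big(\|\psi\|_2+Q+G\big)+\mathcal R,
\end{equation}
where
\[
\mathcal R:=\int_{B_2}|w|\,\big(|g|\,|\nabla\Theta|+(1+|f|)\,|\pd_3\Theta|\big).
\]
\end{lemma}

\begin{proof}
By \eqref{split} and \eqref{norms},
\[
\int\phi\,\psi q\le\int\phi\,\psi\,\pd_3w+C\theta\|\psi\|_1+CG\|\psi\|_2 .
\]
Set $\Psi:=(1-\Theta)f+\Theta(1-f)$. Then
\begin{equation}\label{psi}
\psi=\Psi-(1-\Theta)b-\Theta(q-b),\qquad q-b=a+\bar q+g .
\end{equation}
We use $\pd_3w=a+b+g$ and the pointwise inequality
\[
\big((1-\Theta)b+\Theta a\big)(a+b)=ab+(1-\Theta)b^2+\Theta a^2\ge ab .
\]
Since $\|\nabla^2Z\|_2\lesssim Q$, we obtain
\[
\int\phi\,\psi\,\pd_3w\le\int\phi\,\Psi\,\pd_3w-\int\phi\,ab+CGQ+C\theta Q\|\Theta\|_2 .
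\]
The Hessian minor has divergence structure, so
\begin{align*}
-\int\phi\,ab&\le-4\int\phi\big(\pd_{11}Z\,\pd_{22}Z-(\pd_{12}Z)^2\big)\\
&=\int\big(2\pd_{11}\phi\,(\pd_2Z)^2+2\pd_{22}\phi\,(\pd_1Z)^2-4\pd_{12}\phi\,\pd_1Z\,\pd_2Z\big)\lesssim\theta^2+G^2 .
\end{align*}

It remains to treat the term containing $\Psi$. The function $\phi(1-2\Theta)w$ lies in $H^1_0(B_2)$, so it can be used to test the last identity in \eqref{split}. This gives
\begin{align*}
\int\phi\,\Psi\,\pd_3w={}&-\int\pd_3\phi\,\Psi w-\int\phi\,w(1-2f)\,\pd_3\Theta\\
&-\int\phi(1-2\Theta)w\,\pd_3\bar p+\int g\cdot\nabla\big(\phi(1-2\Theta)w\big).
\end{align*}
By \eqref{norms}, the last three integrals are bounded by $C(\mathcal R+\beta\theta+GQ)$. In the first we write $\Psi=\psi+\Theta(q-2b)+b$, by \eqref{psi}. Since $|w|\lesssim\theta+|g|$, the first two summands contribute at most
\[
C\big(\theta\|\psi\|_1+G\|\psi\|_2+\theta Q\|\Theta\|_2+GQ\big).
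\]
For the third, two integrations by parts give
\[
\Big|\int\pd_3\phi\,bw\Big|=\Big|\int\big(2\pd_{33}\phi\,(\pd_2Z)^2-4\pd_{23}\phi\,\pd_2Z\,\pd_3Z\big)\Big|\lesssim\theta^2+G^2 .\qedhere
\]
\end{proof}

The choice $\Theta=0$ shows that $p$ and $q$ are almost uncorrelated.

\begin{proposition}\label{linear}
For every triple, $x\in\R^3$ and $r>0$,
\[
\fint_{B_r(x)}pq\lesssim p_r(x)q_r(x)+G_r(x)\Big(\fint_{B_{10r}(x)}s^2\Big)^{1/2}+G_r(x)^2 .
\]
\end{proposition}

\begin{proof}
We may assume $x=0$, $r=1$ and $q_1(0)\le p_1(0)$. Apply Lemma \ref{fold} with $\Theta=0$, so that $\psi=p$ and $\mathcal R=0$. By \eqref{K1} and \eqref{beta}, $\theta\lesssim q_1(0)$ and $\|\psi\|_1+\theta+\beta\lesssim p_1(0)$.
\end{proof}

For admissible configurations the middle term can be removed, at the price of some interfacial energy. This is the main local estimate.

\begin{proposition}\label{fine}
There is a universal $K_0$ with the following property. Let $(u,p,q)$ be admissible and let $\mu:=|\sigma|^2\dd x+|Dp|+|Dq|$. If $K\ge K_0$ and $\lambda:=K^3$, then for every $x\in\R^3$
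\[
\fint_{B_\lambda(x)}\chi_0\lesssim\Big(p_\lambda q_\lambda\min\{1,Kp_\lambda,Kq_\lambda\}+K\mu_\lambda\Big)(x).
\]
\end{proposition}

\begin{proof}
\step{0}{Rescaling}
We translate and dilate $B_\lambda(x)$ to $B_1$ and keep the same notation. Put
\[
\ap:=p_1(0),\quad\aq:=q_1(0),\quad P:=(|Dp|+|Dq|)_1(0),\quad\am:=P/K+K^2G^2 .
\]
The original quantity $\mu_\lambda(x)$ equals $G^2+K^{-3}P=K^{-2}\am$. By symmetry we may assume $\aq\le\ap$. We then have to prove
\begin{equation}\label{goal}
\int_{B_1}\chi_0\lesssim\ap\aq\min\{1,K\aq\}+\am/K .
\end{equation}
We will often use
\begin{equation}\label{Gm}
KG^2\le G\sqrt\am\le\am/K .
\end{equation}

\step{1}{The case $\aq\ge1/K$}
Since $s\le1$, Proposition \ref{linear} bounds the left side of \eqref{goal} by $C(\ap\aq+G\sqrt\ap+G^2)$. Moreover $G\sqrt\ap\le KG^2+\ap/K\le\am/K+\ap\aq$. This proves \eqref{goal}. From now on $\aq<1/K$, and hence $\theta\lesssim1/K$.

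\step{2}{The mass of $q$ is controlled by the energy}
We claim that
\begin{equation}\label{mass}
Q^2\le\theta\lesssim\am .
\end{equation}
The first inequality holds because $q\le1$. For the second, cover $B_{10}$ by a bounded number of cylinders $D\times I$, where $D$ is a unit disc in the $(x_1,x_2)$-plane and $I$ is an interval of length one. For $z\in D$ let $k(z):=\int_Iq(z,t)\dd t$. Averaging \eqref{line} over $I$ gives
\[
k\lesssim1/K+\tilde g,\qquad\text{where }\tilde g\ge0\text{ and }\|\tilde g\|_{L^2(D)}\lesssim G .
\]
Let $\Sigma$ be the set of $z\in D$ for which $q(z,\cdot)$ is not a.e.\ constant on $I$. On these segments the variation of $q$ is at least $1/3$. By slicing, $|\Sigma|\lesssim P$, so
\[
\int_\Sigma k\lesssim P/K+G\sqrt P\lesssim\am .
\]
Outside $\Sigma$ either $k=0$ or $\frac13\le k\le1$. In the second case $\tilde g\gtrsim1$ if $K_0$ is large, so $k\lesssim\tilde g^2$. This proves \eqref{mass}.

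\step{3}{Choice of the reflected region}
Let $\rho$ be a standard mollifier supported in $B_{1/K}$. Fix a smooth $\Xi:\R\to[0,1]$ that vanishes on $(-\infty,\frac14]$ and equals one on $[\frac34,\infty)$. Define
\[
F:=f*\rho,\qquad\Theta:=\Xi(F),\qquad S:=B_2\cap\{\tfrac14\le F\le\tfrac34\},
\]
and let $\psi$ be as in Lemma \ref{fold}. By \eqref{values}, $\psi q=\chi_0/9$ and $0\le\psi\le1$. Checking the four values of $(p,q)$, we find
\[
\psi\le16|p-F|^2+q,\qquad\one_S\le16|p-F|^2+3q .
\]
By \eqref{norms} and \eqref{mass},
\[
\|p-F\|_2^2\lesssim\|p-p*\rho\|_1+\|b\|_{L^2(B_3)}^2\lesssim P/K+Q^2\lesssim\am .
\]
Since also $|f|\le1+|b|$ and $\Theta\le4|F|$, it follows that
\begin{equation}\label{small}
\|\psi\|_1+\|\psi\|_2^2+\|(1+|f|)\one_S\|_2^2\lesssim\am,\qquad\|\Theta\|_2^2\lesssim\ap+Q^2\lesssim\ap .
\end{equation}

\step{4}{Estimate of $\mathcal R$}
As $p$ and $q$ are bounded by one, $\|f\|_{BMO}\lesssim1$. This has two consequences. First, $|\nabla\Theta|\lesssim K\one_S$ in $B_2$. Second, $\fint_Tf^2\lesssim1$ for every cube $T$ of side $1/K$ that meets $S$, because $F$ is bounded at a point of $T$.

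By \eqref{split}, $|\pd_3F|\lesssim\beta+h$ in $B_2$, where $h:=|\Div(g*\rho)|$. On a cube $T$ of side $1/K$ we have $\sup_Th^2\lesssim K^2\fint_{3T}|g|^2$. Summing over a grid of such cubes, we get
\[
\|h\|_2+\|h(1+|f|)\one_S\|_2\lesssim KG .
\]
Now
\[
\mathcal R\lesssim\int_S|w|\,\big(K|g|+h(1+|f|)\big)+\beta\int_{B_2}|w|(1+|b|).
\]
We insert $|w|\lesssim\theta+|g|$. By \eqref{small}, the first integral is at most $C(\theta KG\sqrt\am+KG^2)$. By \eqref{norms}, the second term is at most $C\beta(\theta+(\theta+G)Q)$. Using $\theta K\lesssim1$, $\beta\lesssim1$, $Q\lesssim\min\{1,\sqrt\am\}$ and \eqref{Gm}, we conclude that
\[
\mathcal R\lesssim\am/K+\beta\theta .
\]

\step{5}{Conclusion}
We estimate the terms of \eqref{foldest} using \eqref{beta} and \eqref{Gm}--\eqref{small}. Note that $\theta\lesssim Q\lesssim\sqrt\am$. We obtain
\begin{gather*}
\theta(\|\psi\|_1+\theta)\lesssim\am/K,\qquad G(\|\psi\|_2+Q+G)\lesssim\am/K,\\
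\theta\beta\lesssim\theta/K+\theta G\lesssim\am/K,\qquad
\theta Q\|\Theta\|_2\lesssim\aq\sqrt{\am\ap}\le K\ap\aq^2+\am/K .
\end{gather*}
Together with Step 4, this proves \eqref{goal}.
\end{proof}

\section{Proof of Theorem \ref{resc}(i)}\label{sec4}

\subsection{The lower bound}
We have to integrate the first term in Proposition \ref{fine}. In this subsection $\|\cdot\|_k$ is the norm of $L^k(\R^3)$. We begin with a bound on the total amount of the phases other than the parent. It uses the monotonicity of $u$ in certain directions, an idea that is also central in \cite{BK}.

\begin{lemma}\label{L4}
For every triple and every $r>0$ we have $\|s_r\|_4\lesssim r^{-3/4}\|\sigma\|_2$.
\end{lemma}

\begin{proof}
Let $M:=|\cdot|^{-2}*|\sigma|$. By the Hardy--Littlewood--Sobolev inequality and Plancherel's theorem, $\|M\|_6+\|\nabla M\|_2\lesssim\|\sigma\|_2$. If $\xi$ is a unit vector with $|\xi_1|>\max\{|\xi_2|,|\xi_3|\}$, then
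\[
\pd_\xi(\xi\cdot u)=\xi\cdot\sigma\xi-p(\xi_1^2-\xi_2^2)-q(\xi_1^2-\xi_3^2)\le|\sigma| .
\]
On almost every line parallel to $\xi$, the function $\xi\cdot u$ tends to zero at both ends. Integrating from each end gives $|\xi\cdot u(x)|\le\int_\R|\sigma|(x+t\xi)\dd t$. We average over these directions, which form an open set, and obtain $|u|\lesssim M$.

Since $s=\sigma_{11}-\pd_1u_1$, \eqref{K3} yields $rs_r\lesssim r|\sigma|_r+|u|_r\lesssim M$. Therefore
\begin{align*}
r^3\int s_r^4\lesssim\int s_rM^3&=\int(\sigma_{11})_rM^3+3\int(u_1)_rM^2\,\pd_1M\\
&\lesssim\|\sigma\|_2\|M\|_6^3+\|u\|_6\|M\|_6^2\|\nabla M\|_2\lesssim\|\sigma\|_2^4 .\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{large}
For every triple and all $r,\tau>0$,
\[
\int_{\{\min\{p_r,q_r\}>\tau\}}p_rq_r\dd x\lesssim\tau^{-1/2}r^{-3/4}\|\sigma\|_2^{5/2}.
\]
\end{proposition}

\begin{proof}
\step{1}{Comparison of two scales}
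Let $\Lambda\ge2$, $r>0$ and $R:=\Lambda r$. We claim that there are a universal $C_0\ge1$ and a constant $C_\Lambda$ such that, with the right sides evaluated at $x$,
\begin{gather}
\fint_{B_R(x)}p_rq_r\le C_0\,p_Rq_R+C_\Lambda s_RG_R,\label{one}\\
\sup_{B_R(x)}p_r\le C_0\Lambda p_R+C_\Lambda G_R,\qquad\sup_{B_R(x)}q_r\le C_0\Lambda q_R+C_\Lambda G_R .\label{two}
\end{gather}
We apply Section \ref{sec3} at the scale $R$ to the triple $(u_r,p_r,q_r)$. By \eqref{K2} and Jensen's inequality,
\[
(p_r)_R\lesssim p_R,\qquad(q_r)_R\lesssim q_R,\qquad(|\sigma_r|^2)_R\lesssim G_R^2,
\]
with constants independent of $\Lambda$. By \eqref{K1} and \eqref{K2}, $s_r\lesssim\Lambda^3s_R(x)$ in $B_{10R}(x)$. If $G_R(x)\le s_R(x)$, then \eqref{one} follows from Proposition \ref{linear}. Otherwise it follows from $p_rq_r\lesssim\Lambda^6s_R(x)^2$.

Let $y\in B_R(x)$. For a.e.\ $z\in B_r(y)$, \eqref{K1} and the rescaled form of \eqref{line} give
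\[
r\,q_r(y)\lesssim\int_{-2R}^{2R}q_r(z+te_3)\dd t\lesssim R\big(q_R(x)+|g(z)|\big),
\]
where $\fint_{B_{2R}(x)}|g|^2\lesssim G_R(x)^2$. Averaging over $z$ proves \eqref{two} for $q$. The bound for $p$ follows by symmetry.

\step{2}{One step of the iteration}
For $j\ge0$ set $r_j:=\Lambda^jr$, $\tau_j:=(2C_0\Lambda)^{-j}\tau$ and
\[
U_j:=\{\min\{p_{r_j},q_{r_j}\}>\tau_j\},\qquad I_j:=\int_{U_j}p_{r_j}q_{r_j}.
\]
Fix $j$ and write $R=r_{j+1}$. Then $I_j=\int J(x)\dd x$, where $J(x):=\fint_{B_R(x)}\one_{U_j}p_{r_j}q_{r_j}$. Suppose that $J(x)>0$, and let $m:=\min\{p_R(x),q_R(x)\}$. By \eqref{two},
\[
\tau_j<C_0\Lambda m+C_\Lambda G_R(x).
\]
If $C_\Lambda G_R(x)\le m$, then $m>\tau_{j+1}$, so $x\in U_{j+1}$. In this case \eqref{one} gives
\[
J\le C_0p_Rq_R+s_Rm\le3C_0\,p_Rq_R\quad\text{at }x.
\]
If $C_\Lambda G_R(x)>m$, then $\tau_j\lesssim_\Lambda G_R(x)$. In this case \eqref{one} gives
\[
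J\lesssim_\Lambda s_RG_R\lesssim_\Lambda\tau_j^{-1/2}s_RG_R^{3/2}\quad\text{at }x.
\]
We have $\|G_R\|_2=\|\sigma\|_2$. By H\"older's inequality and Lemma \ref{L4},
\[
\int s_RG_R^{3/2}\le\|s_R\|_4\|G_R\|_2^{3/2}\lesssim R^{-3/4}\|\sigma\|_2^{5/2}.
\]
Consequently
\begin{equation}\label{rec}
I_j\le3C_0I_{j+1}+C'_\Lambda\big((2C_0)^{1/2}\Lambda^{-1/4}\big)^j\,\tau^{-1/2}r^{-3/4}\|\sigma\|_2^{5/2}.
\end{equation}

\step{3}{Summation}
Since $C_0$ does not depend on $\Lambda$, we can fix a universal $\Lambda$ with $3C_0(2C_0)^{1/2}\Lambda^{-1/4}\le\frac12$. We multiply \eqref{rec} by $(3C_0)^j$ and sum over $j$. The remainder $(3C_0)^jI_j\lesssim(3C_0)^jr_j^{-3}\|s\|_1^2$ tends to zero. This gives the stated bound for $I_0$.
\end{proof}

We can now prove the lower bound. Let $(u,p,q)$ be admissible, with energy $\E$ and austenite volume $V$. Since $|D\chi_0|\lesssim|Dp|+|Dq|$, the isoperimetric inequality gives $\E\gtrsim V^{2/3}$. The relative isoperimetric inequality gives the same bound in any convex cone $\Omega$, with a constant depending on $\Omega$. This settles the case $V\le1$.

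Let $V\ge1$, so that $\E\gtrsim1$. Take $K\ge K_0$ and $\lambda=K^3$. We integrate Proposition \ref{fine} over $x$, use the identity $\min\{1,Km\}=K\int_0^{1/K}\one_{\{m>\tau\}}\dd\tau$, and apply Proposition \ref{large}:
\begin{align*}
V&\lesssim K\E+K\int_0^{1/K}\int_{\{\min\{p_\lambda,q_\lambda\}>\tau\}}p_\lambda q_\lambda\dd x\dd\tau\\
&\lesssim K\E+K^{1/2}\lambda^{-3/4}\E^{5/4}=K\E+K^{-7/4}\E^{5/4}.
\end{align*}
We choose $K=C\E^{1/11}$, with $C$ so large that $K\ge K_0$. This gives $V\lesssim\E^{12/11}$, as required.\qed

\subsection{The upper bound}

\subsubsection{The case of small inclusions}
A ball of austenite in $\Omega$, together with $u=0$, has energy at most $C(V+V^{2/3})$. This proves all the upper bounds of Theorem \ref{resc} when $V$ is below any fixed constant. From now on $V$ is large.

\subsubsection{The case of large inclusions}\label{sec:ub}
For scalar functions $U$ and $W$ we take
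\[
u:=\sqrt2\,U(e_2-e_1)+\sqrt2\,W(e_3-e_1).
\]
The symmetric parts of $\sqrt2(e_2-e_1)\otimes\nu$ and $\sqrt2(e_3-e_1)\otimes n$ are $\diag(-1,1,0)$ and $\diag(-1,0,1)$. Hence
\begin{equation}\label{scalar}
|\sigma|\lesssim|\nabla U-p\nu|+|\nabla W-qn| .
\end{equation}
We write $x=x'+y\nu$ with $x'\perp\nu$, and $\nabla'$ for the gradient in $x'$. Given $L\ge8$, let $\ell:=L^{2/3}$. Let $p^0$ be the laminate that equals one where the fractional part of $y/\ell$ is less than $\frac13$, and zero elsewhere. The next lemma, proved in Appendix \ref{app}, refines this laminate towards a convex set.

\begin{lemma}\label{branch}
Let $A\subset\R^3$ be nonempty, open and convex, with diameter at most $L$. There are a function $p^A$ and a Lipschitz function $U^A$ with the following properties. We have $p^A=\frac13$ in $A$ and $p^A\in\{0,1\}$ outside $A$. At distance more than $2L$ from $A$ we have $p^A=p^0$ and $U^A=0$. Finally,
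\[
\int_{\R^3}\big|\nabla U^A-(p^A-p^0)\nu\big|^2\dd x+|D(p^A-p^0)|(\R^3)\lesssim L^{7/3}.
\]
\end{lemma}

\medskip
\noindent\textbf{The twinned plate:}
Let $R\ge7L$, and let $H\in[6L,7L]$ be a multiple of $\ell$. Put $\zeta(x'):=\min\{1,(2-|x'|/R)_+\}$. Let $p^{\rm pl}$ equal one where $0<y<H$ and the fractional part of $y/\ell$ is less than $\zeta(x')/3$, and zero elsewhere. The plate has $H/\ell$ layers, so
\[
|Dp^{\rm pl}|(\R^3)\lesssim R^2L^{1/3}.
\]
Define
\[
U^{\rm pl}(x):=-\min\{1,(1+y/R)_+\}\int_y^\infty p^{\rm pl}(x'+y'\nu)\dd y' .
\]
Then $|\nabla U^{\rm pl}-p^{\rm pl}\nu|\lesssim L/R$, and this quantity vanishes unless $|x'|\le2R$ and $-R\le y\le H$. Thus
\begin{equation}\label{plate}
\int_{\{y>0\}}|\nabla U^{\rm pl}-p^{\rm pl}\nu|^2\lesssim L^3,\qquad\int_{\{y<0\}}|\nabla U^{\rm pl}-p^{\rm pl}\nu|^2\lesssim RL^2 .
\end{equation}

\medskip
\noindent\textbf{The austenite lenses:}
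Choose $N\sim(R/L)^2$ points $z_k$ in the disc $\{y=H/2,\ |x'|\le R-3L\}$, at mutual distance at least $6L$. The balls $B_{3L}(z_k)$ are disjoint, and $p^{\rm pl}=p^0$ in each of them. For $0<t\le L/2$ let
\[
A_k:=z_k+\big\{x:|x\cdot n|<t\big(1-2|x-(x\cdot n)n|/L\big)\big\}.
\]
This is a convex set of diameter at most $L$ and volume $\pi L^2t/6$.

Let $\widetilde W_k$ be the primitive of $\frac13\one_{A_k}$ in the direction $n$ that vanishes on the plane $z_k+n^\perp$. Then $|\widetilde W_k|\le t$ and $|\nabla\widetilde W_k-\frac13\one_{A_k}n|\lesssim t/L$. Let $W_k$ be its product with a standard cut-off between $B_L(z_k)$ and $B_{2L}(z_k)$. Then
\[
\int_{\R^3}|\nabla W_k-\tfrac13\one_{A_k}n|^2\lesssim Lt^2 .
\]

\medskip
\noindent\textbf{Total energy:}
We set
\begin{gather*}
p:=p^{\rm pl}+\sum_k(p^{A_k}-p^0),\qquad q:=\frac13\sum_k\one_{A_k},\\
U:=U^{\rm pl}+\sum_kU^{A_k},\qquad W:=\sum_kW_k .
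\end{gather*}
This configuration is admissible, and its austenite is $\bigcup_kA_k$. We choose $t$ so that its volume is $V$, which gives $t\sim V/R^2$. By \eqref{scalar}, Lemma \ref{branch} and the bounds above,
\begin{equation}\label{total}
\E(u,p,q)\lesssim RL^2+L^3+R^2L^{1/3}+\frac{R^2t^2}{L}.
\end{equation}
Take $L:=V^{1/4}$ and $R:=L^{5/3}$. Then $t\sim L^{2/3}$, and the conditions $R\ge7L$ and $t\le L/2$ hold for large $V$. The right side of \eqref{total} is of order $L^{11/3}=V^{11/12}$. This completes the proof of Theorem \ref{resc}(i).\qed

\begin{remark}
In this construction the plate has volume of order $V^{13/12}$, so only a fraction of order $V^{-1/12}$ of it is austenite. The variant $3$ is not used. By the lower bound, it cannot improve the exponent.
\end{remark}

\section{Proof of Theorem \ref{resc}(ii) and (iii)}\label{sec5}

\subsection{Faces}
We restrict the construction of Subsection \ref{sec:ub} to $\Omega=\{y>0\}$. The plate now lies on the free surface. As in the exceptional orientation of \cite{TZ}, its displacement no longer has to be brought back to zero on the far side. The second integral in \eqref{plate} disappears, and with it the term $RL^2$ in \eqref{total}.

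Take $L:=V^{3/10}$ and $R:=L^{4/3}$. Then again $t\sim L^{2/3}$, and the three remaining terms are of order $L^3=V^{9/10}$. This proves (ii).\qed

\subsection{Corners}
In this subsection constants may depend on $\Omega$. For the upper bound we use the arrangement of \cite{BKS}: austenite at the tip, followed by twins and then by the parent phase.

Choose $h$ so that $A:=\Omega\cap\{x\cdot n<h\}$ has volume $V$. The set $A$ is bounded and convex, and its diameter satisfies $L\sim V^{1/3}$. Let $H\in[4L,5L]$ be a multiple of $\ell=L^{2/3}$, and set $p^{\rm pl}:=p^0\one_{\{y<H\}}$. Define
\begin{gather*}
p:=p^{\rm pl}+p^A-p^0,\qquad q:=\tfrac13\one_A,\\
U:=U^A-\int_y^\infty p^{\rm pl}\dd y',\qquad W:=\tfrac13\min\{x\cdot n-h,0\}.
\end{gather*}
In $\Omega$ we have $\nabla W=qn$ and $\nabla(U-U^A)=p^{\rm pl}\nu$. The set $\Omega\cap\{y<H\}$ has diameter at most $CL$, so $|Dp^{\rm pl}|(\Omega)\lesssim L^3/\ell$. By \eqref{scalar} and Lemma \ref{branch}, the energy is at most $CL^{7/3}\sim V^{7/9}$.

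The lower bound is the covering argument of Bella and Goldman, with the two phases exchanged. It uses the following consequence of \cite[Theorem 1]{CO}, stated in \cite[Lemma 1]{BG} and in the comment after it. \emph{There is a universal $\gamma\in(0,1)$ such that, if the volume fraction of austenite in $B_{\gamma r}(z)$ lies in $[\frac1{10},\frac9{10}]$, then the energy in $B_r(z)$ is at least $cr^{7/3}$.}

Fix a unit vector $v$ and $c_0\in(0,1)$ with $B_{c_0}(v)\subset\Omega$. Let $x\in\Omega$ be a density point of the austenite. Choose $r_0$ so small that $B_{r_0}(x)\subset\Omega$ and austenite fills more than half of $B_{\gamma r_0}(x)$. The balls $B_{r_0+c_0t}(x+tv)$, $t\ge0$, lie in $\Omega$. By continuity and since $V<\infty$, one of them, say $B_r(z)$, has austenite fraction $\frac12$ in $B_{\gamma r}(z)$. Moreover $x\in B_{r/c_0}(z)$ and $r^3\lesssim V$.

Vitali's lemma, applied to the balls $B_{r/c_0}(z)$, yields disjoint balls $B_{r_i}(z_i)$ of this kind with $\sum_ir_i^3\gtrsim V$. Therefore
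\[
\E\gtrsim\sum_ir_i^{7/3}\ge\Big(\sum_ir_i^3\Big)^{7/9}\gtrsim V^{7/9},
\]
which proves (iii).\qed

\appendix
\section{Proof of Lemma \ref{branch}}\label{app}

Let $\ell_j:=2^{-j}\ell$ and $D_j:=\ell_j^{3/2}$, so that $D_0=L$. Let $J$ be the index with $1\le\ell_J<2$. The intervals of \emph{generation} $j$ are $I=(y_I,y_I+\ell_j)$ with $y_I\in\ell_j\mathbb Z$. By convexity, $\pd A$ has area at most $CL^2$, and the $2D_j$-neighbourhood $T_j$ of $\pd A$ satisfies $|T_j|\lesssim L^2D_j$.

\step{1}{Splitting the layers}
For $I$ of generation $j<J$ define
\[
\vartheta_I(x'):=\min\big\{1,\big(2-2\dist(x'+I\nu,A)/D_j\big)_+\big\}.
\]
Then $|\nabla'\vartheta_I|\le2/D_j$. Since $D_{j+1}\le D_j/2$, if $\vartheta_I(x')>0$, then $\vartheta_{I'}(x')=1$ for every interval $I'\supset I$ of an earlier generation. Let
\[
\delta_I(x):=\begin{cases}
\phantom{-}1&\text{if }\frac12<(y-y_I)/\ell_j<\frac12+\frac16\vartheta_I(x'),\\
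-1&\text{if }\frac13-\frac16\vartheta_I(x')<(y-y_I)/\ell_j<\frac13,\\
\phantom{-}0&\text{otherwise.}
\end{cases}
\]
Adding $\delta_I$ to the indicator of the first third of $I$ gives another indicator with the same mean. If $\vartheta_I=1$, the result is the indicator of the first thirds of the two halves of $I$. By induction on the generation,
\[
\tilde p:=p^0+\sum_I\delta_I
\]
takes values in $\{0,1\}$. Put $U_I:=\int_{-\infty}^y\delta_I$ and $\widetilde U:=\sum_IU_I$. The function $U_I$ vanishes for $y\notin I$, and $\pd_y\widetilde U=\tilde p-p^0$. Both $\widetilde U$ and $\tilde p-p^0$ vanish at distance more than $2L$ from $A$.

\step{2}{Energy of the splitting}
Let $I$ have generation $j$. If $\vartheta_I(x')>0$ and the segment $x'+I\nu$ is not contained in $A$, then this segment lies in $T_j$.

We have $|\nabla'U_I|\lesssim\ell_j/D_j=D_j^{-1/3}$, and $\nabla'U_I=0$ a.e.\ unless $0<\vartheta_I<1$. Hence
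\[
\|\nabla'\widetilde U\|_{L^2(\R^3)}\lesssim\sum_{j<J}|T_j|^{1/2}D_j^{-1/3}\lesssim L\sum_{j<J}D_j^{1/6}\lesssim L^{7/6},
\]
and $|\nabla\widetilde U|\lesssim1$. The jump set of $\delta_I$ consists of four graphs over $\{\vartheta_I>0\}$, of slope at most one. Therefore
\[
\sum_I|D\delta_I|(\R^3\setminus\overline A)\lesssim\sum_{j<J}\frac{|T_j|}{\ell_j}\lesssim L^2\sum_{j<J}D_j^{1/3}\lesssim L^{7/3}.
\]

\step{3}{Inserting the austenite}
Let $p^A:=\frac13$ in $A$ and $p^A:=\tilde p$ outside. Since $|Dp^0|(A)\lesssim L^3/\ell=L^{7/3}$, Step 2 and the bound on the area of $\pd A$ give $|D(p^A-p^0)|(\R^3)\lesssim L^{7/3}$.

The function
\[
Y:=\int_0^y(\tilde p-\tfrac13)=\widetilde U+\int_0^y(p^0-\tfrac13)
\]
has a universal Lipschitz constant. Let $x'+y\nu\in A$. Then $\vartheta_I(x')=1$ for every $I$ of generation less than $J$ that contains $y$. So $\tilde p-\frac13$ has mean zero on both halves of each such $I$, as it does on every interval of generation $0$. It follows that $Y$ vanishes at the ends of the interval of generation $J$ containing $y$. Thus $|Y|\le2$ in $A$, and $|Y|\lesssim1$ within distance one of $A$. We set
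\[
U^A:=\widetilde U-\big(1-\dist(\cdot,A)\big)_+Y .
\]
In $A$ we have $\nabla U^A=(\frac13-p^0)\nu$ exactly. At distance more than one from $A$ we have $\nabla U^A-(p^A-p^0)\nu=\nabla'\widetilde U$. On the remaining layer, whose volume is at most $CL^2$, this difference is bounded. Together with Step 2, this proves the lemma.\qed

\end{document}
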